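# A short proof of the classification of group schemes of period $p>2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>2$. We give a short proof of Breuil's theorem describing the finite flat commutative group schemes killed by $p$ over the valuation ring of a $p$-adic field with perfect residue field. The functor is the one constructed by Abrashkin. Its essential surjectivity is deduced from a base change lemma and Cartier duality. No Dieudonné theory, $p$-divisible groups or computation of extension groups is needed.

## 0. Introduction

Fix a prime $p>2$ and a complete discretely valued field $K_0$ of characteristic $0$ with perfect residue field $k$ of characteristic $p$. Write $O_0$ for its valuation ring, $\pi_0$ for a uniformiser and $e$ for its absolute ramification index. For a ring $R$, let $\mathrm{Gr}_R$ be the category of finite flat commutative group schemes over $R$ killed by $p$.

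### 0.1. Motivation

For small $e$ the category $\mathrm{Gr}_{O_0}$ was described by Fontaine [Fo] and Conrad [Co]. For arbitrary $e$ the description is due to Breuil [Br], whose proof uses the crystalline Dieudonné theory of [BBM]. Kisin [Ki], Vasiu and Zink [VZ], and Lau [La] first classify $p$-divisible groups, and then reach finite group schemes through Raynaud's embedding theorem. The arguments of [VZ] and [La] start from Zink's classification by Dieudonné displays [Zi]. The classification by $F$-gauges in [MM] also passes through Barsotti–Tate groups. These works prove more than the theorem below, but each rests on a substantial theory.

Abrashkin [Ab1] gave a proof that stays within the theory of finite flat group schemes; see [Ab2] for $p=2$. The main difficulty there is to show that every $G\in\mathrm{Gr}_{O_0}$ has enough approximately additive functions over $O_0[\pi_0^{1/p}]$. This occupies Sections 5–7 of [Ab1]. It uses induction on the order, a description of torsors and extensions, and long calculations in a Lubin–Tate group.

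We observe that the module of approximately additive functions on $G$ commutes with further extension of scalars. Over a large extension, the characters of $G$ supply such functions. This gives a map from $G$ to a group scheme of the required form and of the same order. A count of points and of lengths then shows that the dual map is a closed immersion.

### 0.2. The main statement

Put $K=K_0(\pi)$ and $O=O_0[\pi]$, where $\pi^p=\pi_0$. Let $S=k[[t]]$ and $\sigma(s)=s^p$. Let $\kappa:S\to O/p$ be the $k$-algebra map with $\kappa(t)=\pi$. It is onto, with kernel $t^{ep}S$.

The objects of the category $\mathcal{MF}_S$ are triples $\mathcal M=(M^0,M^1,\varphi_1)$ made of $S$-modules $M^1\subset M^0$ and a $\sigma$-linear map $\varphi_1:M^1\to M^0$. Morphisms are linear maps compatible with the submodules and with $\varphi_1$. The full subcategory $\mathrm{MF}^e_S$ is defined by three conditions: $M^0$ is free of finite rank, $t^eM^0\subset M^1$, and $\varphi_1(M^1)$ generates $M^0$.

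**Theorem.** *There is an antiequivalence $\mathcal G^O_{O_0}:\mathrm{MF}^e_S\to\mathrm{Gr}_{O_0}$.*

Section 1 contains the linear algebra. Section 2 constructs a functor $\mathcal G_O$ with values in $\mathrm{Gr}_O$, and Section 3 descends it to $O_0$. Section 4 proves the base change lemma. Essential surjectivity is proved in Section 5 and full faithfulness in Section 6, where we also check that the functor agrees with that of [Ab1].

### 0.3. Relation to earlier work

The following are taken from [Ab1]: the functor $\mathcal G_O$ and its equations (see also [Br, §3.1]), lifting along $\varphi_1$-nilpotent morphisms, and the use of functions that are additive modulo the ideal called $J^p$ below. The use of geometric points in 5.1 is related to [Ab1, 8.2.1]. We prove everything we need about these. To our knowledge, the descent in Section 3, the Main Lemma in Section 4 and its use in Section 5 are new.

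We use the basic facts on finite flat group schemes: Cartier duality, schematic closure, étaleness in characteristic $0$, and faithfully flat descent of affine schemes. We also quote two classical results. In both, $R$ is a complete discrete valuation ring of mixed characteristic $(0,p)$, $\ell$ denotes length, and $\omega_G$ is the cotangent module of $G$ at the identity.

**(0.3.1)** [TO] *Every group scheme of order $p$ over $R$ is isomorphic to a Tate–Oort group $G_b$ with $b\mid p$. Its algebra is $R[X]/(X^p-bX)$, and $\omega_{G_b}\simeq R/b$. If $b'/b$ is the $(p-1)$-th power of a unit, then $G_b\simeq G_{b'}$.*

**(0.3.2)** [Fa, §3]; cf. [Ra, Appendice]. *If $G\in\mathrm{Gr}_R$ has order $p^h$ and Cartier dual $G^D$, then $\ell(\omega_G)+\ell(\omega_{G^D})=h\,\ell(R/p)$.*

*Basic notation.*

- Maps are composed from right to left. A ring written as a subscript denotes extension of scalars, and $|G|$ is the order of $G$.
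- $\bar K$ is an algebraic closure of $K$, with valuation ring $\bar O$ and residue field $\bar k$. If $X$ is finite flat over the valuation ring of a finite extension of $K_0$, the reduction map $X(\bar K)=X(\bar O)\to X(\bar k)$ is onto, by flatness.
- $\phi(X,Y)=(X^p+Y^p-(X+Y)^p)/p\in\mathbb Z[X,Y]$. It is homogeneous of degree $p$ and divisible by $XY$.

## 1. Filtered modules

### 1.1. Coordinates, kernels and cokernels

Let $\mathcal M\in\mathrm{MF}^e_S$ have rank $n$. Then $M^1$ is free of rank $n$, and $\varphi_1$ takes each basis of $M^1$ to a basis of $M^0$. By the theorem on elementary divisors, there are a basis $m_1,\dots,m_n$ of $M^0$ and integers $0\le a_i\le e$ such that the $t^{a_i}m_i$ form a basis of $M^1$. Thus
$$\varphi_1(t^{a_i}m_i)=\sum_j c_{ij}m_j,\qquad C=(c_{ij})\in\mathrm{GL}_n(S).$$
Put $d(\mathcal M)=\ell_S(M^0/M^1)=\sum a_i$.

For a column $x=(x_i)$ write $t^ax=(t^{a_i}x_i)$. Taking the images of the $m_i$ identifies the morphisms $\mathcal M\to\mathcal N$ in $\mathcal{MF}_S$ with the columns $x\in(N^0)^{\oplus n}$ such that
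$$t^ax\in (N^1)^{\oplus n},\qquad x=\Phi(x):=C^{-1}\varphi_1(t^ax).\tag{1.1.1}$$

**Lemma 1.1.2.** *Let $g:\mathcal L\to\mathcal M$ be a morphism in $\mathrm{MF}^e_S$.*

*a) $\operatorname{Ker}g$ is a direct summand of $L^0$. With the induced structure it belongs to $\mathrm{MF}^e_S$.*

*b) There is a surjective morphism $q:\mathcal M\to\mathcal Q$ in $\mathrm{MF}^e_S$ with $qg=0$ and $\operatorname{rk}Q^0=\operatorname{rk}M^0-\operatorname{rk}g(L^0)$.*

*c) If $g$ is injective, $\operatorname{rk}L^0=\operatorname{rk}M^0$ and $d(\mathcal L)=d(\mathcal M)$, then $g$ is an isomorphism.*

*Proof.* a) Let $U^i=\operatorname{Ker}(g|_{L^i})$. It is a direct summand of $L^i$ because $M^0$ is torsion free, and $U^0,U^1$ have the same rank. A basis of $U^1$ extends to a basis of $L^1$. Hence $S\varphi_1(U^1)$ is a direct summand of $L^0$ of that same rank. It lies in $U^0$, so it equals $U^0$.

b) Let $Q^0$ be $M^0/g(L^0)$ modulo its torsion, and let $Q^1$ be the image of $M^1$. If $m\in M^1$ and $t^jm\in g(L^0)$, then $t^{j+e}m\in g(L^1)$, so $t^{p(j+e)}\varphi_1(m)\in g(L^0)$. Therefore $\varphi_1$ induces a map $Q^1\to Q^0$. The module $Q^0$ is free, and the other two conditions pass from $\mathcal M$ to $\mathcal Q$.

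c) Let $\ell_i=\ell_S(M^i/g(L^i))$. If $D$ is the matrix of $g$ in bases of $L^1$ and $M^1$, then $\sigma(D)$ is its matrix in the corresponding bases of $L^0$ and $M^0$. So $\ell_0=p\ell_1$. Computing $\ell_S(M^0/g(L^1))$ in two ways gives $\ell_0+d(\mathcal L)=\ell_1+d(\mathcal M)$. Hence $\ell_0=\ell_1=0$. $\square$

### 1.2. $\varphi_1$-nilpotent morphisms

**Definition.** Let $f:\mathcal M\to\mathcal N$ be a morphism in $\mathcal{MF}_S$ with $\mathcal M\in\mathrm{MF}^e_S$. It is *strict* if $M^1=f^{-1}(N^1)$. In that case $T=\operatorname{Ker}f$ lies in $M^1$ and $\varphi_1(T)\subset T$. A strict morphism is *$\varphi_1$-nilpotent* if, for every $j$, we have $\varphi_1^i(T)\subset t^jM^0$ for all large $i$.

**Lemma 1.2.1.** *Let $f$ be strict and $\varphi_1$-nilpotent, and let $\mathcal L\in\mathrm{MF}^e_S$. Every morphism $\mathcal L\to\mathcal N$ with image in $f(M^0)$ factors uniquely through $f$.*

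*Proof.* Use the description (1.1.1) for $\mathcal L$, of rank $n$. Lift the column of the given morphism to $y\in(M^0)^{\oplus n}$. By strictness $\Phi(y)$ is defined, and $\Phi(y)-y\in T^{\oplus n}$. For $z\in T^{\oplus n}$, the column $y+z$ solves (1.1.1) exactly when $(1-\Phi)z=\Phi(y)-y$. The operator $\Phi$ is additive and continuous on $T^{\oplus n}$, and $\Phi^i$ takes values in $(S\varphi_1^i(T))^{\oplus n}$. So $1-\Phi$ is invertible on $T^{\oplus n}$, with inverse $\sum_i\Phi^i$. $\square$

### 1.3. Covers

Let $\mathcal N\in\mathcal{MF}_S$ be such that $N^0$ has finite length and $t^eN^0\subset N^1$. Set
$$N_0=N^0,\qquad N_{i+1}=S\varphi_1(N_i\cap N^1).$$
This sequence decreases, so it stabilises at a module $N_\infty=S\varphi_1(N_\infty\cap N^1)$.

**Definition.** A *cover* of $\mathcal N$ is a strict morphism $f:\mathcal M\to\mathcal N$ with $\mathcal M\in\mathrm{MF}^e_S$, $f(M^0)=N_\infty$ and $\operatorname{Ker}f\subset tM^0$.

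**Proposition 1.3.1.** *a) $\mathcal N$ has a cover.*

*b) If a cover $f$ is $\varphi_1$-nilpotent, every morphism $g:\mathcal L\to\mathcal N$ with $\mathcal L\in\mathrm{MF}^e_S$ factors uniquely through $f$.*

*Proof.* a) Choose a finite free module $M^0$ and a surjection $f:M^0\to N_\infty$ that is bijective modulo $t$. Put $M^1=f^{-1}(N^1)$. This is a free module containing $t^eM^0$. For each $m$ in a basis of $M^1$, define $\varphi_1(m)\in M^0$ to be any lift of $\varphi_1(f(m))\in N_\infty$, and extend $\sigma$-linearly. Since $f(M^1)=N_\infty\cap N^1$, the module $S\varphi_1(M^1)$ maps onto $N_\infty$. By Nakayama's lemma it equals $M^0$.

b) If $g(L^0)\subset N_i$, then $g(L^0)=S\varphi_1(g(L^1))\subset N_{i+1}$. So $g(L^0)\subset N_\infty$, and Lemma 1.2.1 applies. $\square$

## 2. Construction of the functor $\mathcal G_O:\mathrm{MF}^e_S\to\mathrm{Gr}_O$

The subring $O_0$ plays no part in this section. We use only that $O$ is a complete discrete valuation ring with perfect residue field $k$, uniformiser $\pi$ and absolute ramification index $ep$.

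### 2.1. The functor $\iota$

Let $A$ be a finite flat $O$-algebra with Jacobson radical $\mathfrak r$. Put
$$J_A=\{x\in A\mid x^p\in pA\},\qquad \varphi_1(x)=-x^p/p\quad(x\in J_A).$$
Then $J_A$ is an ideal with $\pi^e\in J_A\subset\mathfrak r$. In particular the ideal $J_A^p$ contains $p$. For $x,y\in J_A$ and $c\in A$,
$$\varphi_1(x+y)=\varphi_1(x)+\varphi_1(y)+\phi(x,y),\qquad\varphi_1(cx)=c^p\varphi_1(x).$$

**Definition.** An ideal $\mathfrak a$ of $A$ is *contracting* if it is generated by elements $z\in J_A$ with $\varphi_1(z)\in\mathfrak r\mathfrak a$.

**Lemma 2.1.1.** *a) Let $\mathfrak a$ be contracting, $x,y\in J_A$ and $i\ge0$. If $x\equiv y \bmod\mathfrak r^i\mathfrak a$, then $\varphi_1(x)\equiv\varphi_1(y)\bmod\mathfrak r^{i+1}\mathfrak a$.*

*b) $J_A^p$ is contracting.*

*c) If $\varpi\in A$ and $\varpi^p=\pi^p$, then $(\varpi-\pi)A$ is contracting.*

*Proof.* a) The difference $x-y$ is a sum of terms $cz$, with $c\in\mathfrak r^i$ and $z$ a generator as in the definition. It is enough to treat one term. We have
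$$\varphi_1(y+cz)-\varphi_1(y)=c^p\varphi_1(z)+\phi(y,cz).$$
Both summands lie in $\mathfrak r^{i+1}\mathfrak a$, the second because it is divisible by $ycz$.

b) If $z$ is a product of $p$ elements of $J_A$, then $\varphi_1(z)\in p^{p-1}A$. Since $p>2$, this lies in $p^2A\subset\mathfrak rJ_A^p$.

c) Put $z=\varpi-\pi$. The equation $(\pi+z)^p=\pi^p$ says that $z^p=p\,\phi(\pi,z)$. So $z\in J_A$ and $\varphi_1(z)\in\pi zA$. $\square$

By a) and b), $\varphi_1$ induces a map $J_A/J_A^p\to A/J_A^p$. It is additive because $\phi(x,y)\in J_A^p$ for $x,y\in J_A$. Letting $S$ act through $\kappa$, we obtain an object
$$\iota(A)=(A/J_A^p,\;J_A/J_A^p,\;\varphi_1)\in\mathcal{MF}_S,$$
which is functorial in $A$.

### 2.2. Lifting of solutions

Let $\mathcal M$ be as in 1.1, and lift $\kappa(C)$ to $\hat C=(\hat c_{ij})\in\mathrm{GL}_n(O)$. Consider the following conditions on $x\in A^{\oplus n}$:
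$$\pi^ax\in J_A^{\oplus n},\qquad x=\hat\Phi(x):=\hat C^{-1}\varphi_1(\pi^ax).\tag{2.2.1}$$

**Lemma 2.2.2.** *Let $\mathfrak a$ be contracting. If $\pi^ax\in J_A^{\oplus n}$ and $\hat\Phi(x)\equiv x\bmod\mathfrak a$, then exactly one solution of (2.2.1) is congruent to $x$ modulo $\mathfrak a$.*

*Proof.* The set $x+\mathfrak a^{\oplus n}$ is complete for the metric given by the filtration $\mathfrak r^i\mathfrak a$. By Lemma 2.1.1 a), $\hat\Phi$ maps this set to itself and is a contraction. So it has a unique fixed point. $\square$

### 2.3. The functor $\mathcal G_O$

**Proposition 2.3.1.** *The functor $A\mapsto\operatorname{Hom}(\mathcal M,\iota(A))$ on finite flat $O$-algebras is represented by a group scheme $\mathcal G_O(\mathcal M)\in\mathrm{Gr}_O$. It has order $p^n$, and*
$$\ell_O(\omega_{\mathcal G_O(\mathcal M)})=p\,(ne-d(\mathcal M)).$$

*Proof.* By (1.1.1) and Lemma 2.2.2 with $\mathfrak a=J_A^p$, reduction identifies the solutions of (2.2.1) with $\operatorname{Hom}(\mathcal M,\iota(A))$. Put $\eta_i=-p/\pi^{pa_i}\in O$. Since $A$ is flat, these solutions are the $O$-algebra maps to $A$ from
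$$B=O[X_1,\dots,X_n]\Big/\Big(X_i^p-\eta_i\sum_j\hat c_{ij}X_j\Big)_{1\le i\le n}.$$
The leading forms of the relations are $X_1^p,\dots,X_n^p$. So $B$ is free over $O$ on the $p^n$ monomials with all exponents less than $p$.

The functor takes values in $\mathbb F_p$-vector spaces, and finite flat algebras are closed under tensor products. By Yoneda's lemma $\operatorname{Spec}B$ is a commutative group scheme killed by $p$, with identity section $X=0$. As $\hat C$ is invertible, its cotangent module is isomorphic to $\bigoplus_i O/\eta_i$. $\square$

This description makes $\mathcal G_O$ a contravariant additive functor of $\mathcal M$.

## 3. Construction of the functor $\mathcal G^O_{O_0}:\mathrm{MF}^e_S\to\mathrm{Gr}_{O_0}$

Let $H=\mathcal G_O(\mathcal M)$. For a finite flat $O_0$-algebra $A$, let $A_O=A\otimes_{O_0}O$, with $O$ acting on the second factor. Put
$$F(A)=H(A_O)=\operatorname{Hom}(\mathcal M,\iota(A_O)).$$

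**Lemma 3.1.** *If $A$ is a finite flat $O$-algebra, the multiplication map $\mu:A_O\to A$ induces a bijection $F(A)\to H(A)$.*

*Proof.* The kernel $\mathfrak a$ of $\mu$ is generated by $\pi\otimes1-1\otimes\pi$, so it is contracting by Lemma 2.1.1 c). Let $x$ solve (2.2.1) in $A$, and put $y=x\otimes1$. Then
$$(1\otimes\pi)^ay\equiv(\pi^ax)\otimes1 \bmod\mathfrak a,$$
so the left side has entries in $J_{A_O}$. Also $\mu(\hat\Phi(y))=\hat\Phi(x)=\mu(y)$. By Lemma 2.2.2, exactly one solution in $A_O$ lies over $x$. $\square$

**Proposition 3.2.** *$F$ is represented by a group scheme $H_0\in\mathrm{Gr}_{O_0}$, and Lemma 3.1 identifies $(H_0)_O$ with $H$.*

*Proof.* Tensor products here are over $O_0$, and all algebras are finite flat over $O_0$. By Lemma 3.1, $H$ represents the restriction of $F$ to $O$-algebras. So the two pull-backs of $H$ to $O\otimes O$ both represent the restriction of $F$ to $O\otimes O$-algebras. This gives an isomorphism between them. It satisfies the cocycle condition, because over $O\otimes O\otimes O$ the three resulting isomorphisms all induce the identity of $F$.

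By faithfully flat descent we obtain a finite flat $O_0$-scheme $H_0$. It comes with natural bijections $H_0(A)=F(A)$ for all $A$ that admit an $O$-algebra structure, independent of the choice of that structure.

For arbitrary $A$, the sequence $A\to A\otimes O\rightrightarrows A\otimes O\otimes O$ is exact and stays exact after tensoring with $O$. Hence both $H_0$ and $F$ take it to an equaliser, and $H_0(A)=F(A)$ in general. The group structure comes from that of $F$. $\square$

We define $\mathcal G^O_{O_0}(\mathcal M)=H_0$ and abbreviate this functor to $\mathcal G$. Proposition 2.3.1 gives $\ell_{O_0}(\omega_{H_0})=ne-d(\mathcal M)$. So by (0.3.2),
$$|\mathcal G(\mathcal M)|=p^{\operatorname{rk}M^0},\qquad\ell_{O_0}(\omega_{\mathcal G(\mathcal M)^D})=d(\mathcal M).\tag{3.3}$$

## 4. Additive functions and extension of scalars

### 4.1. The filtered module $\mathcal P(G)$

Let $G=\operatorname{Spec}A\in\mathrm{Gr}_O$, with comultiplication $\Delta$. Let $i_1,i_2:A\to A\otimes_OA$ be the two inclusions. Define $P^0(G)\subset A/J_A^p$ to be the kernel of
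$$\iota(\Delta)-\iota(i_1)-\iota(i_2):\iota(A)\to\iota(A\otimes_OA),$$
and put $P^1(G)=P^0(G)\cap (J_A/J_A^p)$. This gives a subobject $\mathcal P(G)$ of $\iota(A)$ that satisfies the assumptions of 1.3.

A point of a commutative group scheme with values in $A$ is a homomorphism from $G$ exactly when its image under $\Delta$ is the sum of its images under $i_1$ and $i_2$. Hence, naturally in $G$ and in $\mathcal L\in\mathrm{MF}^e_S$,
$$\operatorname{Hom}(G,\mathcal G_O(\mathcal L))=\operatorname{Hom}(\mathcal L,\mathcal P(G))\quad\text{for }G\in\mathrm{Gr}_O,\tag{4.1.1}$$
$$\operatorname{Hom}(G,\mathcal G(\mathcal L))=\operatorname{Hom}(\mathcal L,\mathcal P(G_O))\quad\text{for }G\in\mathrm{Gr}_{O_0}.\tag{4.1.2}$$
A homomorphism over $O_0$ and its extension to $O$ correspond to the same morphism of filtered modules.

### 4.2. Extension of scalars

Let $K'\subset\bar K$ be a finite extension of $K$ with ramification index $r$, valuation ring $O'$ and residue field $k'$. Put $e'=re$ and $S'=k'[[t']]$. A choice of uniformiser gives $\kappa':S'\to O'/p$. Sections 1 and 2 and formula (4.1.1) apply to $(O',S',e')$.

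Embed $S$ in $S'$ over $k$ by sending $t$ to a $\kappa'$-preimage of $\pi\bmod p$. This preimage has valuation $r$. Thus $S'$ is finite free over $S$, and
$$t^eS'=t'^{\,e'}S',\qquad (O/p)\otimes_SS'=O'/p.$$
For $\mathcal N\in\mathcal{MF}_S$ put $\mathcal N_{S'}=(N^0\otimes_S S',\,N^1\otimes_S S',\,\varphi_1\otimes\sigma)$. This functor is left adjoint to restriction of scalars, and it takes $\mathrm{MF}^e_S$ to $\mathrm{MF}^{e'}_{S'}$. Comparing functors of points gives
$$\mathcal G_{O'}(\mathcal M_{S'})=\mathcal G_O(\mathcal M)_{O'}.\tag{4.2.1}$$

The next lemma uses the hypothesis that $G$ is defined over $O_0$.

**Main Lemma.** *Let $G\in\mathrm{Gr}_{O_0}$. The natural map $\mathcal P(G_O)_{S'}\to\mathcal P(G_{O'})$ is an isomorphism. Extension of scalars takes every cover of $\mathcal P(G_O)$ to a cover of $\mathcal P(G_{O'})$.*

*Proof.* Let $A$ be a finite flat $O_0$-algebra with basis $(b_i)$. Since $k$ is perfect and $\pi_0=\pi^p$, every element of $O_0$ is a $p$-th power in $O/p$. So there are $q_{ij}\in O$ with $b_i^p\equiv\sum_jq_{ij}^pb_j\bmod p$. For $x_i\in O'$ we get
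$$\Big(\sum_ix_ib_i\Big)^p\equiv\sum_j\Big(\sum_ix_iq_{ij}\Big)^pb_j\bmod p .$$
Therefore $J_{A_{O'}}$ is cut out by the congruences
$$\sum_ix_iq_{ij}\equiv0\bmod\pi^e\quad\text{for all }j.$$
These are linear and have coefficients in $O$. By flatness $J_{A_{O'}}=J_{A_O}\otimes_OO'$. The same then holds for the $p$-th powers of these ideals, so $\iota(A_{O'})=\iota(A_O)_{S'}$. Apply this to the algebras of $G$ and of $G\times G$. Kernels and finite intersections commute with flat extension, and the first assertion follows.

For the same reason, the modules $N_i$ of 1.3 commute with extension to $S'$. So do the image, the kernel and the strictness of a morphism. Since $t\in t'S'$, the second assertion follows. $\square$

## 5. Essential surjectivity of $\mathcal G^O_{O_0}$

Let $G\in\mathrm{Gr}_{O_0}$ have order $p^h$. Choose a cover $f:\mathcal M\to\mathcal P(G_O)$, and put $H=\mathcal G(\mathcal M)$. By (4.1.2), $f$ corresponds to a homomorphism
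$$\theta:G\to H.$$
We prove that $\theta$ is an isomorphism. For $K'$ as in 4.2, write $\mathcal M'=\mathcal M_{S'}$. By the Main Lemma, $f$ extends to a cover $f':\mathcal M'\to\mathcal P(G_{O'})$, which corresponds to $\theta_{O'}$.

### 5.1. Step 1: the points of $G$

**Proposition 5.1.1.** *We have $|H|\le|G|$, and $f$ is $\varphi_1$-nilpotent. So is $f'$ whenever $G(\bar K)=G(O')$.*

*Proof.* Let $K'$ satisfy $G(\bar K)=G(O')$, and let $v_1,\dots,v_h$ be an $\mathbb F_p$-basis of this group.

We have $\iota(O')=(O'/p,\,\pi^eO'/p,\,\varphi_1)$. Choose $\varepsilon\in S^*$ with $\kappa(\varepsilon)=-\pi^{ep}/p$, and define
$$\mathcal E=(S',t^eS',\varphi_1)\in\mathrm{MF}^{e'}_{S'},\qquad\varphi_1(t^es)=\varepsilon s^p.$$
Then $\kappa':\mathcal E\to\iota(O')$ is a strict surjective morphism with kernel $t^{ep}S'$. It is $\varphi_1$-nilpotent: since $p>2$, for $j\ge ep$ we have
$$\varphi_1(t^jS')\subset t^{p(j-e)}S'\subset t^{j+1}S'.$$

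By Lemma 1.2.1, each composite $\iota(v_i)f':\mathcal M'\to\iota(O')$ lifts to a morphism $g_i:\mathcal M'\to\mathcal E$. We claim that $g=(g_i):\mathcal M'\to\mathcal E^{\oplus h}$ is injective.

By Lemma 1.1.2 a), its kernel is an object $\mathcal U\in\mathrm{MF}^{e'}_{S'}$. The restriction $f'|_{\mathcal U}$ corresponds to a homomorphism $G_{O'}\to\mathcal G_{O'}(\mathcal U)$ that kills every $v_i$. This homomorphism is zero, because $G_{O'}$ is flat with étale generic fibre. So $U^0\subset\operatorname{Ker}f'\subset t'M'^0$. But $U^0$ is a direct summand of $M'^0$, and hence $U^0=0$.

It follows that $\operatorname{rk}M^0\le h$, that is, $|H|\le|G|$. Also, $g$ is a homeomorphism onto its image, commutes with $\varphi_1$, and maps $\operatorname{Ker}f'$ into $(\operatorname{Ker}\kappa')^{\oplus h}$. So $f'$ is $\varphi_1$-nilpotent. Since $\operatorname{Ker}f\subset\operatorname{Ker}f'$, so is $f$. $\square$

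Proposition 1.3.1 b) and 4.1 now give a universal property.

**Corollary 5.1.2.** *Every homomorphism $G\to\mathcal G(\mathcal L)$ equals $\mathcal G(g)\theta$ for a unique morphism $g:\mathcal L\to\mathcal M$. If $G(\bar K)=G(O')$, every homomorphism $G_{O'}\to\mathcal G_{O'}(\mathcal L')$ with $\mathcal L'\in\mathrm{MF}^{e'}_{S'}$ factors through $\theta_{O'}$.* $\square$

### 5.2. Step 2: the points of $G^D$

**Lemma 5.2.1.** *For $K'$ large enough there is a morphism $Z\to G^D_{O'}$ in $\mathrm{Gr}_{O'}$ such that:*

*a) it is bijective on $\bar K$-points and injective on $\bar k$-points;*

*b) $Z^D\simeq\mathcal G_{O'}(\mathcal L')$ for some $\mathcal L'\in\mathrm{MF}^{e'}_{S'}$.*

*Proof.* Take $K'$ with $G^D(\bar K)=G^D(O')$. Extend a basis of the kernel of $G^D(\bar K)\to G^D(\bar k)$ to an $\mathbb F_p$-basis $\chi_1,\dots,\chi_h$ of $G^D(\bar K)$. The nonzero reductions of the $\chi_i$ are then linearly independent.

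Let $Z_i\subset G^D_{O'}$ be the schematic closure of $\mathbb F_p\chi_i$. It has order $p$, and $Z_i(\bar k)$ is the subgroup of $G^D(\bar k)$ generated by the reduction of $\chi_i$. So the sum map $Z=\prod_i Z_i\to G^D_{O'}$ satisfies a).

For b) it suffices to treat each $Z_i^D$, and by (4.2.1) we may enlarge $K'$ as we go. After an extension with ramification index $p$, the length of $\omega_{Z_i^D}$ equals $p(e'-a)$ for some integer $0\le a\le e'$. Let $\mathcal L_i=(S',t'^{\,a}S',\varphi_1)$ with $\varphi_1(t'^{\,a})=1$. By Proposition 2.3.1, $\mathcal G_{O'}(\mathcal L_i)$ has order $p$ and a cotangent module of the same length. By (0.3.1), it becomes isomorphic to $Z_i^D$ after adjoining a $(p-1)$-th root of a unit. $\square$

**Proposition 5.2.2.** *We have $|H|=|G|$, and $\theta^D:H^D\to G^D$ is injective on $\bar k$-points.*

*Proof.* Take $K'$ as in the lemma, with also $G(\bar K)=G(O')$. By Corollary 5.1.2, the dual map $G_{O'}\to Z^D$ factors through $\theta_{O'}$. So the morphism of the lemma factors as
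$$Z\xrightarrow{\ \alpha\ }H^D_{O'}\xrightarrow{\ \theta^D\ }G^D_{O'}.$$
Thus $\alpha$ is injective on $\bar K$-points. As $|H|\le|G|=|Z|$, it is bijective on them, and $|H|=|G|$.

Every $\bar k$-point of $H^D$ is the reduction of a $\bar K$-point, so $\alpha$ is onto on $\bar k$-points. The composite $\theta^D\alpha$ is injective on $\bar k$-points. Hence so is $\theta^D$. $\square$

### 5.3. Step 3: the cotangent module of $G^D$

**Proposition 5.3.1.** *The map $\omega_{G^D}\to\omega_{H^D}$ induced by $\theta^D$ is onto.*

*Proof.* For any $\Gamma=\operatorname{Spec}A\in\mathrm{Gr}_{O_0}$ put
$$\operatorname{Prim}(\Gamma)=\{x\in A/pA\mid\Delta x=x\otimes1+1\otimes x\}.$$
View $x\in A/pA$ as a linear map from the algebra of $\Gamma^D$ to $O_0/p$. It lies in $\operatorname{Prim}(\Gamma)$ exactly when it is a derivation at the identity. So, naturally in $\Gamma$,
$$\operatorname{Prim}(\Gamma)=\operatorname{Hom}_{O_0}(\omega_{\Gamma^D},O_0/p).$$
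The module $\omega_{\Gamma^D}$ is killed by $p$, because $\Gamma^D$ is. On finitely generated $O_0/p$-modules, $\operatorname{Hom}(-,O_0/p)$ is an exact duality that preserves length. We must therefore show that $\theta^*:\operatorname{Prim}(H)\to\operatorname{Prim}(G)$ is injective. By (3.3) we know that
$$\ell_{O_0}(\operatorname{Prim}(H))=d(\mathcal M)=\ell_S(M^0/M^1).\tag{5.3.2}$$

Since $\pi^p\in O_0$, the rule $x\mapsto x^p$ defines a ring homomorphism $A_O\to A/pA$. It is natural in $A$, and its kernel is $J_{A_O}$. It therefore induces a natural map
$$\operatorname{Fr}:P^0(\Gamma_O)\to\operatorname{Prim}(\Gamma)$$
with kernel $P^1(\Gamma_O)$. This map is semilinear for the ring homomorphism $S\to O_0/p$, $s\mapsto\kappa(s)^p$, which is onto. In particular, $\operatorname{Prim}(\Gamma)$ has the same length over $S$ as over $O_0$.

Let $u:\mathcal M\to\mathcal P(H_O)$ correspond to $\mathrm{id}_H$, so that $f=\theta^*u$. Consider
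$$M^0/M^1\xrightarrow{\ \operatorname{Fr}\circ u\ }\operatorname{Prim}(H)\xrightarrow{\ \theta^*\ }\operatorname{Prim}(G).$$
The composite is induced by $\operatorname{Fr}\circ f$, and it is injective because $f$ is strict. So the first arrow is injective, and by (5.3.2) it is bijective. Hence $\theta^*$ is injective. $\square$

### 5.4. Conclusion

**Proposition 5.4.1.** *$\theta:G\to\mathcal G(\mathcal M)$ is an isomorphism.*

*Proof.* Consider the kernel of $\theta^D$ over $\bar k$. It has a single point by Proposition 5.2.2. Its cotangent space is $\operatorname{Coker}(\omega_{G^D}\to\omega_{H^D})\otimes\bar k$, which vanishes by Proposition 5.3.1. So the kernel is trivial, and $\theta^D$ is a closed immersion over $\bar k$. By Nakayama's lemma it is a closed immersion over $O_0$. Its source and target are flat of the same order, so it is an isomorphism. Hence so is $\theta$. $\square$

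## 6. Full faithfulness of $\mathcal G^O_{O_0}$

**Lemma 6.1.** *Let $g:\mathcal L\to\mathcal M$ be a morphism in $\mathrm{MF}^e_S$. If $\mathcal G(g)$ is an isomorphism, then so is $g$.*

*Proof.* By (3.3), $\mathcal L$ and $\mathcal M$ have the same rank and $d(\mathcal L)=d(\mathcal M)$. Take $q:\mathcal M\to\mathcal Q$ as in Lemma 1.1.2 b). Since $q$ is onto, $\mathcal G(q)$ is injective on points with values in finite flat algebras. But $\mathcal G(g)\mathcal G(q)=0$, so $\mathcal G(\mathcal Q)$ is trivial, and $Q^0=0$ by (3.3). Thus $g(L^0)$ has full rank, and $g$ is injective. Now apply Lemma 1.1.2 c). $\square$

**Proposition 6.2.** *The functor $\mathcal G$ is fully faithful.*

*Proof.* Let $\mathcal L\in\mathrm{MF}^e_S$, and apply Section 5 to $G=\mathcal G(\mathcal L)$. We obtain an object $\mathcal M$ and an isomorphism $\theta:G\to\mathcal G(\mathcal M)$. Since $\theta$ is invertible, Corollary 5.1.2 says that
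$$\operatorname{Hom}(\mathcal L_1,\mathcal M)\to\operatorname{Hom}(\mathcal G(\mathcal M),\mathcal G(\mathcal L_1))$$
is bijective for every $\mathcal L_1\in\mathrm{MF}^e_S$. In particular $\theta^{-1}=\mathcal G(g)$ for some $g:\mathcal L\to\mathcal M$. By Lemma 6.1, $g$ is an isomorphism. So the displayed map is also bijective with $\mathcal L$ in place of $\mathcal M$. $\square$

Propositions 5.4.1 and 6.2 prove the Theorem.

**Remark 6.3.** Our functor is isomorphic to that of [Ab1]. The algebra $B$ of 2.3 is the one in [Ab1, 3.1]. There the comultiplication and the morphisms are determined by congruences modulo $I^{DP}$, the largest ideal with topologically nilpotent divided powers inside the augmentation ideal $I$. Ours satisfy the same congruences modulo $J^p\cap I$, which lies in $I^{DP}$ by Lemma 2.1.1. So the two functors $\mathcal G_O$ agree. By the Theorem, (4.1.1) and (4.1.2), the functor $G\mapsto G_O$ is fully faithful on $\mathrm{Gr}_{O_0}$. Hence the two descents to $O_0$ agree as well.
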